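\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Lh}{\widehat\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof for the dilute Bose--Hubbard gas]{A short proof of the ground state energy asymptotics for the dilute Bose--Hubbard gas}
\author{Claude}
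\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the repulsive Bose--Hubbard model on a three-dimensional Bravais lattice. Mokrza\'nski, Napi\'orkowski and Wojtkiewicz showed that its ground state energy per site at low density $\rho$ is $4\pi\fa\rho^2(1+O(\rho^{1/6}))$, with $\fa$ the lattice scattering length. We give a short, self-contained proof, which yields the stronger statement
$$e_0(\rho)=4\pi\fa\rho^2\big(1+O(\rho^{1/2})\big).$$
For the lower bound we replace the low momentum modes by a classical field and complete two squares, using only the phase of that field. The argument takes place in the full periodic box and needs no spatial localization, spectral gap or condensation estimate.
\end{abstract}
\maketitle

\section{Introduction}

At low density, the ground state energy of a repulsive Bose gas is governed by collisions of pairs. In the three-dimensional continuum, Lee, Huang and Yang \cite{LHY} predicted that the energy per unit volume at density $\rho$ is
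$$e_0(\rho)=4\pi\fa\rho^2\Big(1+\frac{128}{15\sqrt\pi}(\rho\fa^3)^{1/2}+\dots\Big),$$
where $\fa$ is the scattering length. For the first term, the upper bound is due to Dyson \cite{Dyson} and the lower bound to Lieb and Yngvason \cite{LY}. Brietzke, Fournais and Solovej \cite{BFS} obtained a lower bound whose error has the order of the second term. That term itself was derived by Yau and Yin \cite{YY} from above and by Fournais and Solovej \cite{FS} from below; see \cite{BBCOS} for the recent upper bound for hard spheres. All three lower bounds begin by localizing the gas into small boxes, where a gap in the kinetic energy controls the number of particles outside the condensate.

The lattice counterpart of this system is the Bose--Hubbard model. Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{MNW} recently proved that, on any three-dimensional Bravais lattice,
\begin{equation}\label{eq:MNW}
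e_0(\rho)=4\pi\fa\rho^2\big(1+O(\rho^{1/6})\big).
\end{equation}
Theirs is the only earlier proof that we know of. Its lower bound also rests on localization. The lattice is cut into Neumann boxes of side about $\rho^{-1/2}$, the method of \cite{NNRT} is applied in each box, and the result is minimized over the distribution of particles among the boxes. For general hopping the Neumann spectrum is not explicit and has to be compared with the periodic one. This comparison produces the exponent $1/6$.

In this note we prove \eqref{eq:MNW} without any boxes, and with relative error $O(\rho^{1/2})$. The idea is as follows. Put $\mu=8\pi\fa\rho$, and let $b$ be the annihilation operator at one site, so that the interaction there is $\frac U2b^{*2}b^2$. For any complex number $\omega$ of modulus one, completing a square gives
\begin{equation}\label{eq:idea}
\frac U2\,b^{*2}b^2-\mu b^*b\ \ge\ \frac\mu2\big(\omega^2b^2+\overline\omega^2b^{*2}\big)-\mu b^*b-\frac{\mu^2}{2U}.
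\end{equation}
The right side does not change when a real multiple of $\overline\omega$ is added to $b$. Suppose now that the low momentum part of $b$ has been replaced by a complex number. If we take $\overline\omega$ to be the phase of that number, separately at every site, then the low momentum part drops out of the bound, however large it is. What remains is a quadratic Hamiltonian in the high momentum modes, and a second square bounds it from below.

The tools around this observation are known. The replacement of many modes by numbers is the $c$-number substitution of Lieb, Seiringer and Yngvason \cite{LSY}. It was applied to dilute gases, together with a Dyson lemma, in \cite{LS,Sei}. Completing a square in the interaction comes from \cite{BFS,FS,NNRT} and is also used in \cite{MNW}; in those works the square is built on a fixed condensate wave function. Our second square is a form of Bogoliubov's argument (see \cite[Theorem 6.3]{LSol}), and it gives a simple case of the bound on quadratic Hamiltonians in \cite{NNRT}. For the upper bound we use a quasi-free trial state, as in \cite{GA,ESY,MNW}, but we fix its parameters at the outset instead of optimizing them. The step that we have not found in earlier work is the choice of the local phase in \eqref{eq:idea}, which takes the place of localization.

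Section~\ref{sec:model} contains the definitions, the theorem and the one integral that has to be estimated. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and the lower bound. The textbook facts about Fock space that we use are recalled in Appendix~\ref{sec:app}. No result from the papers cited above is needed.

\section{The model and the main result}\label{sec:model}

Our setting is that of \cite{MNW}. Let $\ba_1,\ba_2,\ba_3$ be a basis of $\R^3$ and let $\Lambda=\Z\ba_1+\Z\ba_2+\Z\ba_3$. The hopping amplitudes are given by a function $t\colon\Lambda\setminus\{0\}\to[0,\infty)$ such that
\begin{equation}\label{eq:hyp}
t(v)=t(-v),\qquad t\text{ has finite support},\qquad t(\ba_j)>0\quad(j=1,2,3).
\end{equation}
For even $L$, the periodic box $\Lambda_L=\Lambda/(L+1)\Lambda$ has $V=(L+1)^3$ sites. Given $U>0$, the Hamiltonian of $N$ bosons is
$$H_{N,L}=-\sum_{i=1}^N\Delta_i+U\sum_{i<j}\delta_{x_i,x_j},\qquad -\Delta u(x)=\sum_{v}t(v)\big(u(x)-u(x+v)\big).$$
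It acts on the space $\HH_L^N$ of symmetric functions in $\ell^2(\Lambda_L^N)$. We write $E_0(N,L)$ for its lowest eigenvalue and set
$$e_0(\rho)=\lim\frac{E_0(N,L)}{V}.$$
Here and below, limits are taken along any sequence with $N,L\to\infty$ and $N/V\to\rho$. The existence of this limit is standard \cite{Ruelle}. The proof does not rely on it, since we bound the upper and lower limits.

Let $\bb_1,\bb_2,\bb_3$ be the dual basis, $\ba_i\cdot\bb_j=2\pi\delta_{i,j}$, and let $\Lh=\{\sum_j\tau_j\bb_j:-\frac12\le\tau_j<\frac12\}$ be the Brillouin zone. The eigenvalue of $-\Delta$ on the plane wave $e^{ip\cdot x}$ is
$$\eps(p)=\sum_vt(v)\big(1-\cos(v\cdot p)\big).$$
For $p\in\Lh$ we have $|\ba_j\cdot p|\le\pi$. Since $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$, it follows from \eqref{eq:hyp} that
\begin{equation}\label{eq:eps}
\eps(p)\ge\frac4{\pi^2}\sum_{j=1}^3t(\ba_j)(\ba_j\cdot p)^2\ge\eta|p|^2,\qquad p\in\Lh,
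\end{equation}
for some $\eta>0$. Thus $1/\eps$ is integrable, and the scattering length $\fa$ is defined by
\begin{equation}\label{eq:a}
8\pi\fa=\frac{U}{1+U\gamma},\qquad\gamma=\frac1{|\Lh|}\int_{\Lh}\frac{dp}{2\eps(p)}.
\end{equation}
Throughout, $C$ stands for constants that depend only on the lattice, $t$ and $U$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp} and $U>0$. Then
$$\big|e_0(\rho)-4\pi\fa\rho^2\big|\le C\rho^{5/2}\qquad\text{for }0<\rho\le1.$$
In particular, \eqref{eq:MNW} holds as $\rho\to0$.
\end{theorem}

The theorem is the combination of the following two statements.

\begin{prop}\label{prop:upper}
For $0<\rho\le1$ we have $\limsup E_0(N,L)/V\le4\pi\fa\rho^2+C\rho^{5/2}$.
\end{prop}

\begin{prop}\label{prop:lower}
For $0<\rho\le1$ we have $\liminf E_0(N,L)/V\ge4\pi\fa\rho^2-C\rho^{5/2}$.
\end{prop}

The error in Proposition~\ref{prop:upper} is the same as in \cite{MNW}. Proposition~\ref{prop:lower} improves the relative error $\rho^{1/6}$ proved there, and also the error $\rho^{1/2}|\ln\rho|$ mentioned there for nearest neighbor hopping on the cubic lattice.

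Both proofs use the chemical potential $\mu=8\pi\fa\rho$. By \eqref{eq:a},
\begin{equation}\label{eq:mu}
\rho=\frac\mu U+\gamma\mu,\qquad\frac{\mu^2}{2U}+\frac{\gamma\mu^2}2=\frac{\mu\rho}2=4\pi\fa\rho^2.
\end{equation}
Let $\Lh_L=\{\sum_jm_j\bb_j/(L+1):m_j\in\Z,\ |m_j|\le L/2\}$ be the set of momenta of the box; sums over $p$ are always taken within this set. Define
$$s(p)=\frac{\mu}{2(\eps(p)+\mu)},\qquad\sigma_L=\frac1V\sum_ps(p),\qquad\nu_L=\frac1V\sum_ps(p)^2.$$
All error terms will be controlled by the next lemma.

\begin{lemma}\label{lem:int}
The limits $\sigma=\lim\sigma_L$ and $\nu=\lim\nu_L$ exist, and
$$0\le2\nu\le\gamma\mu-\sigma\le C\rho^{3/2}.$$
\end{lemma}

\begin{proof}
As $s$ is continuous, the Riemann sums $\sigma_L$ and $\nu_L$ converge to the averages of $s$ and $s^2$ over $\Lh$. Now average the relation
$$2s^2\le\frac{\mu^2}{2\eps(\eps+\mu)}=\frac\mu{2\eps}-s$$
and use \eqref{eq:eps}. This gives
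\[
2\nu\le\gamma\mu-\sigma\le\frac{\mu^2}{2|\Lh|}\int_{\R^3}\frac{dp}{\eta|p|^2(\eta|p|^2+\mu)}=\frac{\pi^2\mu^{3/2}}{\eta^{3/2}|\Lh|}.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{The Hamiltonian in Fock space}
The notation of this subsection is also used in Section~\ref{sec:lower}. Let $\FF=\bigoplus_{n\ge0}\HH_L^n$, with vacuum $\Omega$ and number operator $\NN$. We write $b_x$ for the annihilation operator at the site $x\in\Lambda_L$, and $a_p$ for that of the plane wave $V^{-1/2}e^{ip\cdot x}$. Thus
$$b_x=V^{-1/2}\sum_pe^{ip\cdot x}a_p,\qquad[a_p,a_q^*]=\delta_{p,q},\qquad[b_x,b_y^*]=\delta_{x,y}.$$
The operator $H_{n,L}$ is the restriction to $\HH_L^n$ of
\begin{equation}\label{eq:H}
H=\sum_p\eps(p)a_p^*a_p+\frac U2\sum_xb_x^{*2}b_x^2.
\end{equation}

\subsection{Construction of the state}
Put $N_0=N+N^{2/3}$ and $\rho_0=N_0/V$, so that $\rho_0\to\rho$. Set $\theta_0=0$, and for $p\neq0$ define $\theta_p=\theta_{-p}>0$ by
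$$\sinh\theta_p\cosh\theta_p=s(p).$$
Note that $\sinh\theta_p\le s(p)$. Our trial state is $\Psi=\UU\Omega$, where $\UU$ is the unitary operator of Appendix~\ref{sec:bog}, which satisfies
\begin{equation}\label{eq:bog}
\UU^*a_p\UU=\sqrt{N_0}\,\delta_{p,0}+\cosh\theta_p\,a_p-\sinh\theta_p\,a_{-p}^*.
\end{equation}
In this state $a_0^*a_0$ has the Poisson distribution with mean $N_0$.

\subsection{Computation of the energy}
Since $\eps(0)=0$ and $\eps s\le\mu/2$, the kinetic energy of $\Psi$ is
$$\sum_p\eps(p)\sinh^2\theta_p\le\sum_p\eps(p)s(p)^2\le\frac{\mu\sigma_L}2V.$$
For the interaction, write $\UU^*b_x\UU=\sqrt{\rho_0}+\alpha_x-\beta_x^*$ with
$$\alpha_x=V^{-1/2}\sum_pe^{ip\cdot x}\cosh\theta_p\,a_p,\qquad\beta_x^*=V^{-1/2}\sum_pe^{ip\cdot x}\sinh\theta_p\,a_{-p}^*.$$
We have $[\alpha_x,\beta_x^*]=\sigma_L'$, where $\sigma_L'=V^{-1}\sum_{p\ne0}s(p)\to\sigma$. Hence
$$\UU^*b_x^2\Psi=(\rho_0-\sigma_L')\Omega-2\sqrt{\rho_0}\,\beta_x^*\Omega+\beta_x^{*2}\Omega.$$
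The three terms are orthogonal. Moreover, $\|\beta_x^*\Omega\|^2\le\nu_L$ and $\|\beta_x^{*2}\Omega\|^2=2\|\beta_x^*\Omega\|^4$. Therefore
\begin{equation}\label{eq:trial}
\frac{\la\Psi,H\Psi\ra}V\le\frac{\mu\sigma_L}2+\frac U2\Big((\rho_0-\sigma_L')^2+4\rho_0\nu_L+2\nu_L^2\Big).
\end{equation}

\subsection{Thermodynamic limit}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $n\ge N$ we have $E_0(n,L)\ge E_0(N,L)$. Indeed, the terms of $H_{n,L}$ that involve the last $n-N$ particles are nonnegative, and a symmetric function is symmetric in its first $N$ variables. Since $H$ is nonnegative and commutes with $\NN$, it follows that
$$\la\Psi,H\Psi\ra\ge E_0(N,L)\,\mathbb P(\NN\ge N),$$
where $\mathbb P$ denotes probability in the state $\Psi$. By Chebyshev's inequality for the Poisson distribution,
$$\mathbb P(\NN<N)\le\mathbb P(a_0^*a_0<N)\le\frac{N_0}{(N_0-N)^2}\longrightarrow0.$$
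So \eqref{eq:trial} gives
$$\limsup\frac{E_0(N,L)}V\le\frac{\mu\sigma}2+\frac U2(\rho-\sigma)^2+2U\rho\nu+U\nu^2.$$
By \eqref{eq:mu}, $\rho-\sigma=\mu/U+(\gamma\mu-\sigma)$. Lemma~\ref{lem:int} therefore bounds the right side by
\[
\frac{\gamma\mu^2}2+\frac{\mu^2}{2U}+C\rho^{5/2}=4\pi\fa\rho^2+C\rho^{5/2}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Division into low and high momenta}
Let
$$S=\{p\in\Lh_L:\eps(p)<3\mu\},\qquad\kappa=\frac{|S|}V.$$
The Fock space factorizes as $\FF=\FF_<\otimes\FF_>$, where $\FF_<$ carries the modes in $S$ and $\FF_>$ the others. For $z\in\CC^S$ and a vector $\Phi\in\FF$ with a bounded number of particles, let $\Phi(z)\in\FF_>$ be the partial inner product of $\Phi$ with the coherent state $|z\ra\in\FF_<$. We need only the following properties, which are checked in Appendix~\ref{sec:coh}:
\begin{equation}\label{eq:coh}
\int\|\Phi(z)\|^2dz=\|\Phi\|^2,\qquad(a_p^*\Phi)(z)=\overline{z_p}\,\Phi(z)\quad(p\in S),
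\end{equation}
and the map $\Phi\mapsto\Phi(z)$ commutes with $a_p$ and $a_p^*$ for $p\notin S$. Here $dz$ is Lebesgue measure on $\CC^S$ divided by $\pi^{|S|}$.

Replacing $a_p$ by $z_p$ for $p\in S$ turns $b_x$ into the $z$-dependent operator
$$B_x=\phi_x+c_x,\qquad\phi_x=V^{-1/2}\sum_{p\in S}e^{ip\cdot x}z_p,\qquad c_x=V^{-1/2}\sum_{p\notin S}e^{ip\cdot x}a_p,$$
on $\FF_>$. We make this replacement in $H-\mu\NN$ and omit the kinetic energy of the modes in $S$. The result is
$$K(z)=\sum_{p\notin S}\eps(p)a_p^*a_p+\sum_x\Big(\frac U2B_x^{*2}B_x^2-\mu B_x^*B_x\Big).$$
The next lemma bounds the cost of doing so. It is the substitution of \cite{LSY}, specialized to an on-site interaction.

\begin{lemma}\label{lem:subst}
For every normalized $\psi\in\HH_L^N$,
$$\la\psi,H\psi\ra\ge\mu N+\int\la\psi(z),K(z)\psi(z)\ra\,dz-2U\kappa N-U\kappa^2V.$$
\end{lemma}

\begin{proof}
By \eqref{eq:coh} we have $(b_x^*\Phi)(z)=B_x^*\Phi(z)$, and hence
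\begin{equation}\label{eq:anti}
\int\|B_x^*\psi(z)\|^2dz=\|b_x^*\psi\|^2,\qquad\int\|B_x^{*2}\psi(z)\|^2dz=\|b_x^{*2}\psi\|^2.
\end{equation}
If the commutator $[B,B^*]=k$ is a number, then
$$BB^*=B^*B+k,\qquad B^2B^{*2}=B^{*2}B^2+4kB^*B+2k^2.$$
We use this for $b_x$ with $k=1$ and for $B_x$ with $k=1-\kappa$. Writing $n_x=\|b_x\psi\|^2$, we obtain from \eqref{eq:anti}, in turn,
\begin{align*}
\int\|B_x\psi(z)\|^2dz&=n_x+\kappa,\\
\int\|B_x^2\psi(z)\|^2dz&=\|b_x^2\psi\|^2+4n_x+2-4(1-\kappa)(n_x+\kappa)-2(1-\kappa)^2\\
&=\|b_x^2\psi\|^2+4\kappa n_x+2\kappa^2.
\end{align*}
Since $\sum_xn_x=N$, this gives
$$\int\la\psi(z),K(z)\psi(z)\ra\,dz=\sum_{p\notin S}\eps(p)\|a_p\psi\|^2+\frac U2\sum_x\|b_x^2\psi\|^2+2U\kappa N+U\kappa^2V-\mu N-\mu\kappa V.$$
By \eqref{eq:H}, the two sums together are at most $\la\psi,H\psi\ra$. Dropping the term $-\mu\kappa V$ proves the lemma.
\end{proof}

\subsection{Analysis of the high momentum modes}
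For $p\notin S$ put $\lambda_p=\eps(p)-2\mu$, so that $\lambda_p\ge\mu$. The main step is a bound on $K(z)$ that does not depend on $z$.

\begin{lemma}\label{lem:squares}
For every $z\in\CC^S$, on vectors with a bounded number of particles,
$$K(z)\ge-\frac{\mu^2}{2U}V-\sum_{p\notin S}\frac{\mu^2}{4\lambda_p}.$$
\end{lemma}

\begin{proof}
\textit{Step 1.} For each $x$ choose $\omega_x\in\CC$ with $|\omega_x|=1$ such that $r_x=\omega_x\phi_x$ is real. Expanding
$$\frac U2\Big(\omega_x^2B_x^2-\frac\mu U\Big)^*\Big(\omega_x^2B_x^2-\frac\mu U\Big)\ge0$$
gives
\begin{align*}
\frac U2B_x^{*2}B_x^2-\mu B_x^*B_x+\frac{\mu^2}{2U}&\ge\frac\mu2\big(\omega_x^2B_x^2+\overline\omega_x^2B_x^{*2}\big)-\mu B_x^*B_x\\
&=\frac\mu2\big(\omega_x^2c_x^2+\overline\omega_x^2c_x^{*2}\big)-\mu c_x^*c_x.
\end{align*}
To see the equality, insert $\omega_xB_x=r_x+\omega_xc_x$. The expression $\mu r_x^2+\mu r_x(\omega_xc_x+\overline\omega_xc_x^*)$ then appears once with each sign, and so it cancels.

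We now sum over $x$. Let
$$\NN_>=\sum_{p\notin S}a_p^*a_p=\sum_xc_x^*c_x,\qquad f_p=V^{-1/2}\sum_xe^{ip\cdot x}\omega_x^2c_x\quad(p\in\Lh_L).$$
Then $\sum_x\omega_x^2c_x^2=\sum_{p\notin S}f_pa_p$. As $\eps(p)-\mu=\lambda_p+\mu$, we obtain
\begin{equation}\label{eq:quad}
K(z)+\frac{\mu^2}{2U}V\ge\mu\NN_>+\sum_{p\notin S}\Big(\lambda_pa_p^*a_p+\frac\mu2\big(f_pa_p+a_p^*f_p^*\big)\Big).
\end{equation}

\noindent\textit{Step 2.} Whatever the phases are, we have
\begin{equation}\label{eq:f}
\sum_{p\in\Lh_L}f_p^*f_p=\NN_>,\qquad[f_p,f_p^*]\le1.
\end{equation}
The first relation is Parseval's identity. For the second, note that $[c_x,c_y^*]=V^{-1}\sum_{q\notin S}e^{iq\cdot(x-y)}$ is the kernel of an orthogonal projection $Q$ on $\ell^2(\Lambda_L)$. Thus $[f_p,f_p^*]=\la h,Qh\ra\le1$, where $h(x)=V^{-1/2}e^{-ip\cdot x}\overline\omega_x^2$ is a unit vector.

For $p\notin S$, expanding
$$\lambda_p\Big(a_p+\frac\mu{2\lambda_p}f_p^*\Big)^*\Big(a_p+\frac\mu{2\lambda_p}f_p^*\Big)\ge0$$
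and using \eqref{eq:f} and $\lambda_p\ge\mu$, we get
$$\lambda_pa_p^*a_p+\frac\mu2\big(f_pa_p+a_p^*f_p^*\big)\ge-\frac{\mu^2}{4\lambda_p}f_pf_p^*\ge-\frac\mu4f_p^*f_p-\frac{\mu^2}{4\lambda_p}.$$
By \eqref{eq:f}, the right side of \eqref{eq:quad} is therefore at least $\frac34\mu\NN_>-\sum_{p\notin S}\mu^2/(4\lambda_p)$. This proves the lemma.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Apply Lemma~\ref{lem:subst} to a ground state $\psi$. Since $\int\|\psi(z)\|^2dz=1$, Lemma~\ref{lem:squares} gives
\begin{equation}\label{eq:finite}
E_0(N,L)\ge\mu N-\frac{\mu^2}{2U}V-\sum_{p\notin S}\frac{\mu^2}{4\lambda_p}-2U\kappa N-U\kappa^2V.
\end{equation}
For $p\in S$ we have $s(p)>1/8$, so $\kappa\le64\nu_L$. For $p\notin S$ we have $4\lambda_p\ge\eps(p)+\mu$, so
$$\frac{\mu^2}{4\lambda_p}=\frac{\mu^2}{4(\eps(p)+\mu)}+\frac{3\mu^3}{4\lambda_p(\eps(p)+\mu)}\le\frac\mu2s(p)+12\mu s(p)^2.$$
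Dividing \eqref{eq:finite} by $V$ and passing to the limit, we find
$$\liminf\frac{E_0(N,L)}V\ge\mu\rho-\frac{\mu^2}{2U}-\frac{\mu\sigma}2-C(\rho\nu+\nu^2).$$
By Lemma~\ref{lem:int}, $\sigma\le\gamma\mu$ and $\nu\le C\rho^{3/2}$. By \eqref{eq:mu}, the right side is therefore at least
\[
\mu\rho-\frac{\mu\rho}2-C\rho^{5/2}=4\pi\fa\rho^2-C\rho^{5/2}.\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:main}.

\begin{remark}
The hopping entered only through the facts that $\eps$ is continuous and even, vanishes at $0$, and satisfies $\eps(p)\ge\eta|p|^2$ on $\Lh$. The bounds of Propositions~\ref{prop:upper} and~\ref{prop:lower} thus hold for every real, even, summable $t$ with this last property, even if $t$ has infinite range or changes sign.
\end{remark}

\appendix
\section{Standard facts about Fock space}\label{sec:app}

\subsection{Bogoliubov transformations}\label{sec:bog}
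The nonzero momenta in $\Lh_L$ split into pairs $\{p,-p\}$. The unitary operator used in Section~\ref{sec:upper} is $\UU=e^X$, where
$$X=\sqrt{N_0}\,(a_0^*-a_0)+\frac12\sum_{p\ne0}\theta_p\big(a_pa_{-p}-a_p^*a_{-p}^*\big).$$
We have $[a_0,X]=\sqrt{N_0}$ and, for $p\ne0$, $[a_p,X]=-\theta_pa_{-p}^*$ and $[a_{-p}^*,X]=-\theta_pa_p$. These relations give \eqref{eq:bog}. In the occupation number basis, $\UU\Omega$ is the tensor product of the vectors
$$e^{-N_0/2}\sum_{n\ge0}\frac{N_0^{n/2}}{\sqrt{n!}}\,|n\ra\qquad\text{and}\qquad\frac1{\cosh\theta_p}\sum_{n\ge0}(-\tanh\theta_p)^n\,|n,n\ra,$$
the first for the zero mode and the second for each pair $\{p,-p\}$. Hence $a_0^*a_0$ is Poisson distributed, with mean and variance $N_0$. Also, $\UU\Omega$ lies in the domain of every power of $\NN$, which justifies the computations in Section~\ref{sec:upper}.

\subsection{Coherent states}\label{sec:coh}
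Let $|m\ra$, $m\in\{0,1,2,\dots\}^S$, be the occupation number basis of $\FF_<$. A vector with a bounded number of particles is a finite sum $\Phi=\sum_m|m\ra\otimes\Phi_m$ with $\Phi_m\in\FF_>$. The vector $\Phi(z)$ of Section~\ref{sec:lower} is, by definition,
$$\Phi(z)=\sum_mg_m(z)\Phi_m,\qquad g_m(z)=\prod_{p\in S}e^{-|z_p|^2/2}\frac{\overline{z_p}^{\,m_p}}{\sqrt{m_p!}}.$$
Integration in polar coordinates shows that the functions $g_m$ are orthonormal in $L^2(dz)$. This is the first identity in \eqref{eq:coh}. The second follows from
$$a_p^*|m\ra=\sqrt{m_p+1}\,|m+\delta_p\ra,\qquad\sqrt{m_p+1}\,g_{m+\delta_p}(z)=\overline{z_p}\,g_m(z),$$
where $m+\delta_p$ is $m$ with its $p$-th entry raised by one. For $p\notin S$, the operators $a_p$ and $a_p^*$ act only on the coefficients $\Phi_m$, so they commute with $\Phi\mapsto\Phi(z)$. Finally, $\Phi(z)$ again has a bounded number of particles, and every integrand in Section~\ref{sec:lower} is a polynomial times a Gaussian.

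\begin{thebibliography}{99}

\bibitem{BBCOS} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati, B. Schlein, \emph{The Lee--Huang--Yang energy for a dilute gas of hard spheres: an upper bound}, arXiv:2603.13084 (2026).

\bibitem{BFS} B. Brietzke, S. Fournais, J. P. Solovej, \emph{A simple 2nd order lower bound to the energy of dilute Bose gases}, Comm. Math. Phys. \textbf{376} (2020), 323--351.

\bibitem{Dyson} F. J. Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. \textbf{106} (1957), 20--26.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, H.-T. Yau, \emph{Ground-state energy of a low-density Bose gas: a second-order upper bound}, Phys. Rev. A \textbf{78} (2008), 053627.

\bibitem{FS} S. Fournais, J. P. Solovej, \emph{The energy of dilute Bose gases}, Ann. of Math. \textbf{192} (2020), 893--976.

\bibitem{GA} M. Girardeau, R. Arnowitt, \emph{Theory of many-boson systems: pair theory}, Phys. Rev. \textbf{113} (1959), 755--761.

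\bibitem{LHY} T. D. Lee, K. Huang, C. N. Yang, \emph{Eigenvalues and eigenfunctions of a Bose system of hard spheres and its low-temperature properties}, Phys. Rev. \textbf{106} (1957), 1135--1145.

\bibitem{LS} E. H. Lieb, R. Seiringer, \emph{Derivation of the Gross--Pitaevskii equation for rotating Bose gases}, Comm. Math. Phys. \textbf{264} (2006), 505--537.

\bibitem{LSY} E. H. Lieb, R. Seiringer, J. Yngvason, \emph{Justification of $c$-number substitutions in bosonic Hamiltonians}, Phys. Rev. Lett. \textbf{94} (2005), 080401.

\bibitem{LSol} E. H. Lieb, J. P. Solovej, \emph{Ground state energy of the one-component charged Bose gas}, Comm. Math. Phys. \textbf{217} (2001), 127--163.

\bibitem{LY} E. H. Lieb, J. Yngvason, \emph{Ground state energy of the low density Bose gas}, Phys. Rev. Lett. \textbf{80} (1998), 2504--2507.

\bibitem{MNW} N. Mokrza\'nski, M. Napi\'orkowski, J. Wojtkiewicz, \emph{Ground state energy of the dilute Bose--Hubbard gas on Bravais lattices}, arXiv:2602.16566 (2026).

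\bibitem{NNRT} P. T. Nam, M. Napi\'orkowski, J. Ricaud, A. Triay, \emph{Optimal rate of condensation for trapped bosons in the Gross--Pitaevskii regime}, Anal. PDE \textbf{15} (2022), 1585--1616.

\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, W. A. Benjamin, New York, 1969.

\bibitem{Sei} R. Seiringer, \emph{Free energy of a dilute Bose gas: lower bound}, Comm. Math. Phys. \textbf{279} (2008), 595--636.

\bibitem{YY} H.-T. Yau, J. Yin, \emph{The second order upper bound for the ground energy of a Bose gas}, J. Stat. Phys. \textbf{136} (2009), 453--503.

\end{thebibliography}

\end{document}
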